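# Exact stability and perpendicular lines theorems for the λμ-calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbarossa proved two theorems about Parigot's λμ-calculus modulo equality of Taylor normal forms: contexts preserve the meets of bounded families, and a definable function that is constant on n perpendicular lines is constant. We replace the hypotheses of both theorems by necessary and sufficient conditions. Both conditions concern the stack addresses read by a head normal form. The second characterisation also holds modulo observational equivalence, and with "finitely many values" in place of "constant". We also prove the perpendicular lines property for λμ-conversion itself, and show that our stability criterion fails without control operators.

## 1. Introduction

### 1.1 Previous results

The λμ-terms [Par92] are M ::= x | λx.M | MM | μα.[β]M. Variables and names are together called *identifiers*. Contexts may have several holes, each occurring any number of times, and may capture identifiers. Bold letters denote tuples or lists.

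Let NFT(M) be the normal form of the qualitative Taylor expansion of M. Write M ≤ N for NFT(M) ⊆ NFT(N), and =τ for the induced equivalence. To my knowledge, the best previous results on our questions for λμ are the two main theorems of Barbarossa [B22].

* **Stability.** Let X₁,…,Xₙ be nonempty sets of terms, each *bounded above* for ≤. If NFT(Mᵢ) = ⋂_{N∈Xᵢ} NFT(N) for each i, then for every context C,

  NFT(C[**M**]) = ⋂ { NFT(C[**N**]) : **N** ∈ X₁×…×Xₙ }.

* **Perpendicular lines.** A *line in direction i* is a set of n-tuples whose i-th coordinate ranges over all terms while the others are fixed. If **N** ↦ (λz₁…zₙ.F)N₁…Nₙ is constant modulo =τ on one line in each direction, then it is constant modulo =τ.

For Böhm trees of the pure λ-calculus, both statements follow from Berry's sequentiality theorem ([Ber78], [Bar84, §14.4]); [BM20] proves them by Taylor expansion. Bucciarelli and Ehrhard [BE91] showed that sequential functions preserve the meets of "coherent" families, which need not be bounded. For pure β-conversion, the perpendicular lines property holds for open terms [EV08] and fails for closed terms [SB99]. Böhm approximants for λμ appear in [vB17], and Böhm trees for the larger Λμ-calculus in [Sau10].

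The positive results above give sufficient conditions. We determine exactly which sets of arguments satisfy the conclusions.

### 1.2 Trees and addresses

A *prefix* π is a word in the letters λx. and μα.[β]. Its binders are taken distinct from each other and from its free names. It is *reduced* if no two μ-letters are adjacent. A *head form* is a term π.yQ₁…Qₘ. It is a *head normal form* (hnf) if π is reduced. A term is *solvable* if it is convertible to an hnf. Put Ω = (λx.xx)(λx.xx).

The Böhm tree BT(M) is ⊥ if M is unsolvable. If M has the hnf π.yQ₁…Qₘ, the root has the *label* (π,y,m) and the subtrees BT(Q₁),…,BT(Qₘ). This is well defined by confluence. A *tree* is any possibly infinite tree built from labels and ⊥-leaves in this way.

Positions are finite sequences of positive integers, and U(q) is the label or ⊥ at position q. We write U ⊑ U′ if U′ is obtained from U by replacing ⊥-leaves with trees. Every nonempty set of trees has a meet: descend from the root, keep each label on which all the trees agree, and otherwise put ⊥.

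To compare labels under binders, we adjoin infinitely many *reserved* identifiers. The k-th binder at position q always receives a reserved identifier determined by (q,k) and its sort. The other identifiers are *ordinary*. Terms, contexts and whole trees in the statements below have only ordinary free identifiers.

Each context C induces a monotone map Ĉ on tuples of trees, with Ĉ(BT(**N**)) = BT(C[**N**]). It is defined in §2.

**Addresses.** Read a prefix π from left to right while maintaining a *pointer* (s,d). The *source* s is a name or the symbol ★, and the *depth* d is a natural number. Start at (★,0).

* At λx, move from (s,d) to (s,d+1), and give x the *address* (s,d+1).
* At μα.[β], first store the current pointer in α. Then move to the pointer stored in β if β is bound in π (possibly β = α), and to (β,0) otherwise.

A variable y not bound in π has the address (y,0). For a label ℓ = (π,y,m), define

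* hd(ℓ), the address of y;
* Adr(ℓ), the finite set consisting of hd(ℓ) and the addresses of the variables bound in π.

For a solvable term, hd and Adr refer to its root label. Informally, an address (s,d) with d ≥ 1 denotes the d-th argument on the stack s, and ★ is the current stack.

### 1.3 New results

Let X be a nonempty set of n-tuples of terms. Its *meet* is the tuple **U** with Uᵢ = ⋀_{**N**∈X} BT(Nᵢ). Call X *stable* if

Ĉ(**U**) = ⋀_{**N**∈X} BT(C[**N**]) for every context C.

Suppose there are terms Mᵢ with NFT(Mᵢ) = ⋂_{**N**∈X} NFT(Nᵢ). By Lemma 1 below, stability then says exactly that NFT(C[**M**]) = ⋂_{**N**∈X} NFT(C[**N**]) for all C. This is the conclusion in [B22].

A *gap* of a tuple of trees **U** is a pair (i,q) such that q is a ⊥-leaf of Uᵢ.

**Theorem A (exact stability).** A nonempty set X of n-tuples is stable if and only if, at every gap (i,q) of its meet, one of the following holds:

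1. BT(Nᵢ)(q) = ⊥ for some **N** ∈ X;
2. all the BT(Nᵢ)(q) are labels, and ⋃_{**N**∈X} Adr(BT(Nᵢ)(q)) is infinite.

In particular, a finite X is stable if and only if condition 1 holds at every gap.

A product of bounded sets satisfies condition 1. Indeed, if all the BT(Nᵢ)(q) were labels, they would all equal the label of the bound, and (i,q) would not be a gap. So Theorem A contains the Stability theorem of [B22]. It also decides the following cases, none of which is bounded.

* Let T = λxy.x and F = λxy.y. Berry's set {(T,F,Ω), (Ω,T,F), (F,Ω,T)} is stable, although no two of its members have an upper bound.
* The set {λx₁…xₖ.yx₁…xₖ : k ≥ 0} is stable, although none of its finite subsets with two or more members is.
* The set of terms μγ₁.[α]λx₁.⋯μγₖ.[α]λxₖ.x₁, for k ≥ 1, is not stable. The number of abstractions is unbounded, but every address is (α,1).

Write M ≈ N (*observational equivalence*) if, for every context D, D[M] is solvable exactly when D[N] is.

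**Theorem B (exact perpendicular lines).** Let n ≥ 1, let X be a set of n-tuples, and let ≡ be either =τ or ≈. The following are equivalent.

(a) Every context that is constant on X modulo ≡ is constant on all tuples modulo ≡.

(b) Every context that takes finitely many values on X modulo ≡ is constant on all tuples modulo ≡.

(c) For each i, the set {hd(Nᵢ) : **N** ∈ X, Nᵢ solvable} is infinite.

The closed term Pₖ = λx₁…xₖ.xₖ has head address (★,k). So a union of n perpendicular lines satisfies (c), and (b) gives the theorem of [B22]. It is enough to have finitely many values on each line, and to test each line on infinitely many of the Pₖ. Lines are not needed at all: the diagonal {(Pₖ,…,Pₖ) : k ≥ 1} also satisfies (c).

**Theorem C (conversion).** Suppose each of the n projections of X contains infinitely many variables. If a context C takes finitely many values on X modulo conversion, then there is a term G such that C[**M**] reduces to G for every **M**. In particular, the perpendicular lines property holds for λμ-conversion.

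Our main tool is a sequentiality theorem that also tracks addresses (Theorem 3). Necessity in Theorem A uses a control term that erases the labels along a path (§5). In §8 we show that no criterion of the same kind exists for the pure λ-calculus.

## 2. Preliminaries

### 2.1 Reduction and cited facts

A *stack* is a pair (**N**;β) of a finite list of terms and a name. A *substitution* σ maps finitely many variables to terms and finitely many names to stacks. Outside its domain we put σ(x) = x and σ(α) = (;α). It acts simultaneously and without capture. If σ(α) = (**N**;β), it acts on the *command* [α]M by

([α]M)σ = [β](Mσ)**N**.

Reduction is the compatible closure of the following rules, where c is a command:

* (β) (λx.M)N → M{x:=N};
* (μ) (μα.c)N → μα.c{α:=(N;α)};
* (ρ) [β]μα.c → c{α:=(;β)}.

We write ↠ for many-step reduction. *Head reduction* contracts the leftmost ρ-redex in the maximal prefix of a term if there is one, and otherwise the β- or μ-redex in head position.

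A ρ-step inside a prefix replaces a name by another name denoting the same pointer, so it changes no address. Hence **hd and Adr can be read from any head form of a term**, reduced or not.

Resource terms are t ::= x | λx.t | t b | μα.[β]t, where b is a finite multiset of resource terms. Their reduction has linear versions of the three rules, with redexes of the same shapes, and produces finite sets of resource terms. The Taylor expansion 𝒯 satisfies 𝒯(x) = {x}, commutes with λx. and μα.[β], and has

𝒯(MN) = {t b : t ∈ 𝒯(M), b a finite multiset on 𝒯(N)}.

We use four published facts.

* **(F1)** Reduction of λμ-terms is confluent [Py98].
* **(F2)** Resource reduction is confluent and strongly normalising [B22, §2]. So each t has a normal form nf(t), a finite set, which can be computed by normalising subterms first. By definition, NFT(M) = ⋃_{t∈𝒯(M)} nf(t).
* **(F3)** Contexts are monotone for ≤, and =τ contains conversion [B22, §3].
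* **(F4)** M is solvable iff its head reduction terminates iff NFT(M) ≠ ∅ [B22, §3.2].

Consequently, an unsolvable subterm can be replaced by Ω without changing the =τ-class of a term, and =τ is contained in ≈.

### 2.2 Trees and Taylor normal forms

Define 𝒯 on trees by induction on resource terms. The set 𝒯(⊥) is empty. If U has root label (π,y,m) and subtrees U₁,…,Uₘ, then 𝒯(U) consists of the terms π.y b₁…bₘ with bⱼ a finite multiset on 𝒯(Uⱼ).

Let U|k be U with all subtrees at depth k replaced by ⊥. We also read a finite tree as a term, writing Ω for ⊥. This term has the given tree as its Böhm tree.

Part (a) of the next lemma is the λμ-version of the qualitative commutation formula of [ER06]. It is asked about in [B22, §5, Question 2].

**Lemma 1.**

(a) NFT(M) = 𝒯(BT(M)).

(b) 𝒯(U) ⊆ 𝒯(U′) iff U ⊑ U′. Also 𝒯(⋀ⱼUⱼ) = ⋂ⱼ𝒯(Uⱼ) for every nonempty family.

(c) BT(C[**N**]) is the supremum of the increasing sequence BT(C[BT(**N**)|k]).

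*Proof.* (a) For unsolvable M, both sides are empty. Otherwise, by (F3), we may assume that M is an hnf π.yQ₁…Qₘ. An element of 𝒯(M) can only be reduced inside its multisets. So NFT(M) consists of the terms π.y b₁…bₘ with bⱼ a finite multiset on NFT(Qⱼ). Induction on t, for all M at once, now gives t ∈ NFT(M) iff t ∈ 𝒯(BT(M)).

(b) For a labelled position q of U, let t_q ∈ 𝒯(U) have singleton multisets along the path to q and empty multisets elsewhere. Then t_q ∈ 𝒯(U′) iff U′ has the same labels as U along that path, including q. So 𝒯(U) ⊆ 𝒯(U′) implies U ⊑ U′. The converse and the formula for meets follow from the definition by induction on resource terms.

(c) Put **N**ₖ = BT(**N**)|k. By (a), (b) and (F3), the sets NFT(C[**N**ₖ]) increase with k and lie in NFT(C[**N**]). We show by induction on C that they exhaust it.

For a hole, use (a) and the finiteness of resource terms. A variable is immediate. For C = C₁C₂, (F2) shows that NFT(C[**N**]) is the union of the sets nf(t b), where t ∈ NFT(C₁[**N**]) and b is a finite multiset on NFT(C₂[**N**]). By induction, a single k works for t and all elements of b. Then nf(t b) ⊆ NFT(C[**N**ₖ]). The two binder cases use the same argument with one subterm.

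Applying this to the terms t_q gives (c). ∎

Thus M ≤ N iff BT(M) ⊑ BT(N). We define Ĉ(**U**) = supₖ BT(C[**U**|k]). This map is monotone, and Ĉ(BT(**N**)) = BT(C[**N**]) by (c).

## 3. Running a prefix

Fix a substitution σ and a list **N**. For a name s, write σ(s) = (Sₛ; s°). Put S_★ = **N** and ★° = ★. Call an address (s,d) *served* if 1 ≤ d ≤ |Sₛ|.

**Lemma 2.** Let the binders of π be fresh for σ and **N**. For every term R,

((π.R)σ)**N** ↠ π′.((Rσ′)**N**′)

for some list **N**′, where π′ and σ′ are as follows.

1. The prefix π′ is obtained from π by deleting the λ's with served addresses and replacing each free name β by β°. A surviving variable with address (s,d) in π has address (s°, d−|Sₛ|) in π′.
2. The substitution σ′ extends σ. It sends a variable with served address (s,d) to the d-th entry of Sₛ, and it fixes the surviving variables. It sends a name α that stores (s,d) to (S′;α), where S′ is Sₛ with its first d entries removed (empty if d ≥ |Sₛ|).

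*Proof.* Process π from left to right, with the following invariant. When the pointer in π is (s,d), the pending arguments are the entries of Sₛ after the d-th, and the pointer in the part of π′ already produced is (s°, max(0, d−|Sₛ|)). This holds at the start.

At λx with d < |Sₛ|, a β-step substitutes entry d+1 of Sₛ for x. At λx with d ≥ |Sₛ|, no argument is pending, and λx is appended to π′. Both cases preserve the invariant.

At μα.[β] with pending list S′, perform |S′| μ-steps. They extend the substitution by α := (S′;α). If the extended substitution sends β to (S″;β′), then μα.[β′] is appended to π′ and S″ becomes the pending list. For free β, the invariant holds with the pointer (β,0). For bound β, it holds because it held when β stored its pointer. ∎

**Feeding contexts.** Let V be a finite set of ordinary identifiers, κ ∉ V a name, L ≥ 0, and W a term with no free identifier in V. Write W^L for a list of L copies of W.

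Start from the context ξW^L, where ξ is the hole. For each variable x ∈ V, replace the current context Φ by (λx.Φ)W. For each name α ∈ V, replace it by (μα.[κ]Φ)W^L. Call the result Φ_{V,L,W}. Contracting the added redexes gives, for every N,

Φ_{V,L,W}[N] ↠ ν.((Nσ)W^L).  (∗)

Here ν consists of μ-letters and does not bind κ, while σ(x) = W and σ(α) = (W^L;α) for x, α ∈ V.

## 4. Sequentiality with addresses

Item 1 below is Berry's sequentiality property for λμ. Items 2 and 3 are the refinement needed for the exact criteria.

**Theorem 3.** Let p be a ⊥-leaf of Ĉ(**U**). Suppose that BT(C[**N**⁰]) has a label at p for some **N**⁰ with **U** ⊑ BT(**N**⁰). Then there are

* a gap (i,q) of **U**,
* a finite set B of addresses, and
* a finite-to-one map f from the addresses outside B to addresses,

with the following property. For every **N** with **U** ⊑ BT(**N**), put ℓ = BT(Nᵢ)(q) and ℓ′ = BT(C[**N**])(p). Then:

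1. if ℓ = ⊥, then ℓ′ = ⊥;
2. if ℓ′ ≠ ⊥, then f(Adr(ℓ)∖B) ⊆ Adr(ℓ′);
3. if ℓ ≠ ⊥ and hd(ℓ) ∉ B, then ℓ′ ≠ ⊥ and hd(ℓ′) = f(hd(ℓ)).

*Proof.*

**Step 1: computing with holes.** We use the standard device of holes with suspended substitutions (see [Mas99]). *Generic terms* extend the grammar by expressions ξⱼ⟨σ⟩, where the values of the substitution σ are built from generic terms. The free identifiers of ξⱼ⟨σ⟩ are those of these values. A further substitution acts on the values and leaves dom σ unchanged.

A context becomes a generic term when each occurrence of a hole is given the identity substitution on the identifiers bound above it. We then rename all binders of generic terms to reserved identifiers.

A tuple **P** is *admissible* for G if, at every occurrence ξⱼ⟨σ⟩, the reserved free identifiers of Pⱼ belong to dom σ. The *instance* G[**P**] is obtained by recursively replacing ξⱼ⟨σ⟩ with Pⱼ(σ[**P**]). For a context, this is ordinary filling.

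Free identifiers of Pⱼ outside dom σ are ordinary. They are therefore neither captured nor affected by substitution for a bound identifier. It follows by induction on generic terms that instantiation commutes with the substitutions in the three reduction rules. So a step G → G′ outside the brackets ⟨ ⟩ preserves admissibility and gives a step G[**P**] → G′[**P**].

Run head reduction on G, stopping if a hole comes into head position. There are three possibilities.

* G is *rigid*: it reaches π.y**Q** with π reduced. Every instance then has the hnf π.y**Q**[**P**].
* G is *blocked on* ξⱼ: it reaches π.ξⱼ⟨σ⟩**Q**. Every instance with Pⱼ = Ω is then unsolvable.
* G is *divergent*: the reduction is infinite. Every term in the reduction then has a β- or μ-redex after its prefix, so each head step instantiates to a head step. By (F4), every instance is unsolvable.

**Step 2: finding the gap.** By Lemma 1(c) and the definition of Ĉ, choose k so large that p is a ⊥-leaf of BT(C[**U**|k]) and is labelled in BT(C[BT(**N**⁰)|k]). Replace the ⊥-leaves of **U**|k by distinct holes ξ_{i,q}, obtaining contexts **A**. Put D = C[**A**].

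If **U**|k ⊑ BT(**N**), then Nᵢ reduces to Aᵢ[**P**], where P_{i,q} represents the subtree of BT(Nᵢ) at q. Hence C[**N**] =τ D[**P**], and **P** is admissible for D. By (F3) and (F4), we may take each P_{i,q} to be Ω or an hnf.

Follow the path to p, starting with G_ε = D. Suppose u is a proper prefix of p and that, for every admissible **P**, the term G_u[**P**] represents the subtree of BT(D[**P**]) at u. The tree BT(D[Ω,…,Ω]) = BT(C[**U**|k]) is labelled at u. So G_u is rigid, and we continue with its argument in the direction of p.

We obtain a single generic term G_p whose instances represent the subtrees at p. It is not rigid, since G_p[Ω,…,Ω] is unsolvable. It is not divergent, since the instance coming from BT(**N**⁰)|k is solvable. Therefore

G_p ↠ π₀.ξ_{i,q}⟨σ⟩**Q**

for some (i,q). In the solvable instance we have P_{i,q} ≠ Ω. Thus BT(N⁰ᵢ)|k is labelled at q, which forces |q| < k. So q is a ⊥-leaf of Uᵢ itself, and (i,q) is a gap of **U**. Item 1 follows because G_p is blocked on ξ_{i,q}.

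**Step 3: transporting addresses.** Use the notation of §3 for σ and the list **Q**. The lengths |Sₛ| and the symbols s° are the same in every instance. Let B consist of the served addresses and the addresses (x,0) of the variables x ∈ dom σ. This set is finite.

Let f fix every address whose source is outside dom σ ∪ {★}. Any other address outside B has the form (s,d) with d > |Sₛ|. For it, put

f(s,d) = (s′, d′ + d − |Sₛ|),

where (s′,d′) is

* the final pointer of π₀, if s = ★;
* the pointer stored in s°, if s° is bound in π₀;
* (s°,0), otherwise.

The map f is the identity outside finitely many sources, and it is injective on the addresses with any one source. So it is finite-to-one.

Now suppose ℓ ≠ ⊥, and write P_{i,q} = π.y**R**. Lemma 2 gives

G_p[**P**] ↠ π₀π′.T, where T = (yσ′)(**R**σ′)**N**′.

A variable bound in π with address a ∉ B survives, and its address in π₀π′ is f(a).

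If hd(ℓ) ∉ B, then y is either such a variable or an ordinary free variable outside dom σ. In both cases yσ′ = y. So π₀π′.T is a head form with head address f(hd(ℓ)). This proves item 3.

If ℓ′ ≠ ⊥, then T is solvable, since otherwise π₀π′.T =τ π₀π′.Ω. Reducing T to an hnf gives a head form whose prefix begins with π₀π′. Hence f(a) ∈ Adr(ℓ′) for every address a ∉ B of a variable bound in π. The head address is covered by item 3. This proves item 2. ∎

## 5. Proof of Theorem A

Let **U** be the meet of X.

### Sufficiency

Monotonicity gives Ĉ(**U**) ⊑ ⋀_{**N**∈X} BT(C[**N**]). Suppose the inequality is strict. Then all the trees BT(C[**N**]) have one and the same label ℓ′ at some ⊥-leaf p of Ĉ(**U**).

Take (i,q), B and f from Theorem 3. By item 1, every BT(Nᵢ)(q) is a label. By item 2,

⋃_{**N**∈X} Adr(BT(Nᵢ)(q)) ⊆ B ∪ f⁻¹(Adr(ℓ′)),

and the right side is finite. So both conditions of Theorem A fail at the gap (i,q).

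### Necessity

Suppose both conditions fail at a gap (i,q), where q = (j₁,…,j_r). Let ℓ₀,…,ℓ_{r−1} be the labels of Uᵢ along the path to q. For **N** ∈ X, let ℓ_r(**N**) be the label of BT(Nᵢ) at q. All these labels together have only finitely many addresses.

Choose:

* a bound e on the depths of these addresses;
* a finite set V of ordinary identifiers that contains all ordinary sources of these addresses and all ordinary identifiers in ℓ₀,…,ℓ_{r−1};
* an ordinary variable v and an ordinary name κ, both outside V;
* K ≥ max(1,j₁,…,j_r), and L = (r+1)e.

**The eraser.** By Turing's fixed point combinator, there is a term W with no free identifiers other than v and κ such that

W ↠ μα.[κ] v F₁…F_K, where Fⱼ = μδ.[α] λa₁…aⱼ. aⱼW^L.

For every list **R** = R₁,…,R_h we have

W**R** ↠ μα.[κ] v F′₁…F′_K,

F′ⱼ ↠ μδ.[α] Rⱼ W^L R_{j+1}…R_h for j ≤ min(h,K).  (∗∗)

So W first produces the fixed label ω = (μα.[κ], v, K), whatever its arguments are. Only in its children does it return to the saved stack to fetch them.

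Let C be Φ_{V,L,W}, with its hole taken to be the i-th hole. We prove two claims.

* (I) For every **N** ∈ X, the tree BT(C[**N**]) has the label ω at all prefixes of q, including q.
* (II) For every k > r, the tree BT(C[**U**|k]) has the label ω at all proper prefixes of q, and ⊥ at q.

By (I), the meet of the output trees is labelled at q. By (II), Ĉ(**U**)(q) = ⊥. So these claims show that X is not stable.

**Proof of (I) and (II).** Let P₀ be Nᵢ for (I), and Uᵢ|k for (II). Let P_t be its subterm at (j₁,…,j_t). After reducing P₀, we may assume that P_t is an hnf with label ℓ_t for t < r. The term P_r is an hnf with label ℓ_r(**N**) in case (I), and is Ω in case (II).

Let V_t be V together with the binders of ℓ₀,…,ℓ_{t−1}. Call a term *t-ready* if it reduces to ν.((P_tσ)**S**), where

* ν consists of μ-letters and does not bind κ;
* σ(x) = W for every variable x ∈ V_t;
* the list **S**, and the list in σ(α) for every name α ∈ V_t, begin with L−te copies of W.

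By (∗), Φ_{V,L,W}[P₀] is 0-ready.

Consider a t-ready term with t ≤ r and P_t = π.y**Q**. Every address of P_t has its source in V_t ∪ {★} and depth at most e ≤ L−te. In Lemma 2, therefore, every λ of π is served by a copy of W. Moreover yσ′ = W, whether y is bound or free. So the term reduces to

ν′.W(**Q**σ′)**S**′,

where ν′ consists of μ-letters and does not bind κ. Apply (∗∗) and contract the ρ-redexes of the prefix. Since κ is free, the result is an hnf with label ω. These ρ-steps only rename names other than κ, so they leave W unchanged.

Suppose in addition that t < r. By (∗∗), child j_{t+1} of this hnf reduces to

μδ.[α′] (P_{t+1}σ″) W^L **S**″,

where σ″ is σ′ followed by the renamings just made. Every variable of V_{t+1} is sent to W. The lists of the names in V_t keep their initial copies of W. A name bound in π stores a pointer (s,d) with s ∈ V_t ∪ {★} and d ≤ e. By Lemma 2, its list begins with L−(t+1)e copies of W. Hence this child is (t+1)-ready.

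By induction, the output has the label ω at every proper prefix of q, and its subtree at q is the tree of an r-ready term. In case (I), we have shown that this term has the label ω. In case (II), it reduces to ν.Ω**S** and is unsolvable. This proves both claims and Theorem A. ∎

## 6. Proof of Theorem B

For a finite set V of ordinary identifiers and L ≥ 0, let B_{V,L} be the set of addresses with source in V ∪ {★} and depth at most L. It is finite. Every finite set of head addresses of terms is contained in some B_{V,L}.

**Lemma 4.** The term Φ_{V,L,Ω}[N] is solvable iff N is solvable and hd(N) ∉ B_{V,L}.

*Proof.* We may assume that N is Ω or an hnf. For Ω, use (∗). For an hnf, apply (∗) and Lemma 2. The head variable is replaced by Ω if its address is in B_{V,L}. Otherwise it remains a variable in head position. ∎

It follows that **an ≈-class of solvable terms has only finitely many head addresses**. Indeed, choose B_{V,L} containing the head address of one member. Then Φ_{V,L,Ω} makes that member unsolvable, hence makes every member unsolvable. So all their head addresses lie in B_{V,L}.

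**(b) ⇒ (a)** is immediate.

**(a) ⇒ (c).** Suppose that for some i all the addresses in (c) lie in B_{V,L}. Apply Φ_{V,L,Ω} to coordinate i. By Lemma 4, all its values on X are unsolvable, so they are equal modulo both =τ and ≈. But its value on λx₁…x_{L+1}.x_{L+1} is solvable, and its value on Ω is not. So it is not constant modulo either relation, and (a) fails.

**(c) ⇒ (b) for =τ.** Suppose C is not constant modulo =τ. By monotonicity, some BT(C[**N**⁰]) has a label at a ⊥-leaf p of BT(C[Ω,…,Ω]). Apply Theorem 3 with **U** = (⊥,…,⊥). The resulting gap is the root of some coordinate i.

By (c), infinitely many addresses hd(Nᵢ) with **N** ∈ X lie outside B. Since f is finite-to-one, item 3 shows that the trees BT(C[**N**]) have infinitely many different labels at p. So C takes infinitely many values on X.

**(c) ⇒ (b) for ≈.** Suppose C is not constant modulo ≈. Then some C[**N**⁰] is separated from C[Ω,…,Ω] by a context D. By monotonicity, D[C[**N**⁰]] is solvable and D[C[Ω,…,Ω]] is not.

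Apply the preceding argument to the context D[C], with p the root. The solvable terms D[C[**N**]], for **N** ∈ X, have infinitely many head addresses. They therefore lie in infinitely many ≈-classes. Since ≈ is a congruence, so do the terms C[**N**]. ∎

## 7. Proof of Theorem C

We adapt the idea of reduction under substitution [EV08]. An additional clause for commands handles the rule ρ.

Choose fresh variables z₁,…,zₙ, never used as binders, and put F = C[z₁,…,zₙ]. An *i-guard* is a term zⱼ**Q** with j ≠ i, where **Q** may be empty. A term is *i-guarded* if every occurrence of zᵢ in it lies inside an i-guard.

Reduction preserves this property. The spine of a guard contains no redex, and the substitutions made by reduction send guards to guards.

**Claim.** For each i, F has an i-guarded reduct.

Let T₁,…,T_h represent the values of C on X. Choose **N** ∈ X such that Nᵢ is a variable x that differs from the zⱼ and does not occur in C or in T₁,…,T_h. We never use x as a binder. By (F1), C[**N**] has a common reduct E* with one of T₁,…,T_h. So x is not free in E*.

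Let ◁ be the least relation on terms and on commands that is compatible with λ, application, μ and naming, and that contains:

1. y ◁ y for every variable y other than x,z₁,…,zₙ;
2. zᵢ ◁ x;
3. Z ◁ E and [β]Z ◁ c, for every i-guard Z, term E, name β and command c.

Then F ◁ C[**N**]. By induction on derivations, ◁ is preserved by renaming a name on both sides. Likewise, if G ◁ E and G₁ ◁ E₁, then

G{y:=G₁} ◁ E{y:=E₁} and G{α:=(G₁;α)} ◁ E{α:=(E₁;α)}

for y as in clause 1. In these inductions, clause 3 is preserved because a guard remains a guard under substitution and under application to a further argument.

We show that if G ◁ E and E → E′, then G ↠ G′ ◁ E′ for some G′. Use induction on the derivation of G ◁ E. If it ends with clause 3, take G′ = G. Otherwise G and E have the same outer constructor and related components. If the step is inside a component, use the induction hypothesis. Two cases remain.

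* E = E₁E₂ is the contracted β- or μ-redex, and G = G₁G₂. If G₁ is a guard, so is G, and G ◁ E′. Otherwise G₁ is an abstraction of the same kind as E₁, with a related body. Contract G and use closure under substitution.
* E = [β]μα.c is the contracted ρ-redex, and G = [β]G₁. If G₁ is a guard, then G ◁ E′ by clause 3. Otherwise G₁ = μα.c₁ with c₁ ◁ c. Contract G and use closure under renaming.

Hence F ↠ Gᵢ ◁ E* for some Gᵢ. Since x is not free in E*, the derivation of Gᵢ ◁ E* does not use clause 2. So every occurrence of zᵢ in Gᵢ is covered by clause 3, and Gᵢ is i-guarded. This proves the claim.

By (F1), G₁,…,Gₙ have a common reduct G, and G is i-guarded for every i. If any of the zᵢ occurred in G, the leftmost such occurrence would lie in a guard whose head zⱼ is further left. This is impossible, so G contains no zᵢ.

Finally, regard C as a generic term as in §4. Replacing each ξⱼ⟨σ⟩ by zⱼ gives F, and this replacement commutes with the substitutions made by reduction. So F ↠ G lifts step by step to a reduction of the generic term C. Its last term has no holes, and hence equals G. Instantiating gives C[**M**] ↠ G for every **M**. ∎

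## 8. Theorem A needs control

By Theorem A, stability in λμ depends only on the meet and on what the members carry at its gaps. The subtrees below those positions are irrelevant. This is false in the pure λ-calculus, which gives a difference between the two calculi of the kind sought in [B22, §5, Question 1].

**Proposition 5.** Let I = λx.x and Nₘ = λx.xΩ^m. The families X = {Nₘ : m ≥ 0} and X′ = {λx.xI^m : m ≥ 0} both have meet ⊥, and they have the same root labels. Every pure λ-context preserves the meet of X, but some pure λ-context does not preserve the meet of X′.

*Proof.* The context ξI sends every member of X′ to a term reducing to I, and sends Ω to an unsolvable term.

Suppose a pure context C does not preserve the meet of X. Then all the trees BT(C[Nₘ]) have the same label at some ⊥-leaf p of BT(C[Ω]). By Step 2 of the proof of Theorem 3, their subtrees at p are the trees of π₀.Nₘ**Q**[Nₘ], for a fixed pure prefix π₀ and fixed pure generic terms **Q**.

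The list **Q** is nonempty, since otherwise the label would have m arguments. So the terms

Tₘ = Q₁[Nₘ] Ω^m Q₂[Nₘ] … Q_h[Nₘ]

are all solvable, and their hnfs all have the same number g of arguments.

Evaluate T₀ by the usual machine for head reduction. Its states (H;**A**) consist of a term and an argument list, and it starts at (Q₁[I]; Q₂[I],…,Q_h[I]). At an application it pushes the argument. At an abstraction it pops and substitutes an argument, or enters the body if the list is empty. It stops at a variable, say after s steps. Fix m > s+g.

Let ∼ be the least reflexive compatible relation on pure terms such that I ∼ Nₘ and M ∼ Ω for every M. It is closed under substitution of related terms, and Qⱼ[I] ∼ Qⱼ[Nₘ].

We claim that if the machine is at (H;**A**) after t ≤ s steps, then

Tₘ ↠ H′A′₁…A′ₐ Ω^b **R**,

where H ∼ H′, b ≥ m−t, and **A** begins with terms A₁ ∼ A′₁, …, Aₐ ∼ A′ₐ. This holds initially with a = 0. At every stage b ≥ 1, and H′ ≠ Ω because Tₘ is solvable. For the inductive step there are three cases.

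* H = I and H′ = Nₘ. Then a ≥ 1, because NₘΩ is unsolvable. The machine continues with A₁, and Tₘ reduces to A′₁Ω^m⋯. The claim holds with a = 0 and b = m.
* H and H′ are applications with related components. Push the argument on both sides.
* H and H′ are abstractions with related bodies. If a ≥ 1, substitute the related first arguments. If a = 0, substitute Ω on the right, decreasing b by one. Whatever the machine puts in place of the bound variable is related to Ω.

When the machine stops, H is a variable, so H′ is the same variable. Then Tₘ has an hnf with at least m−s > g arguments, a contradiction. ∎
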